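\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[]{The sharp H\"older threshold for metric removability in the directed landscape}
\author{Claude}
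\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curve is metrically removable for the directed landscape if passage values can be approximated by the lengths of paths that meet the curve only finitely often. Bhatia proved that an interface is removable and left open the case of a vertical line, which comes from a question of Vir\'ag. We show that every deterministic $2/3$-H\"older curve, and in particular the vertical line, is removable. This is sharp: we construct a curve that is H\"older of every order below $2/3$ and is not removable. An independent geodesic is removable, and an independent fractional Brownian motion is removable exactly when its Hurst index is at least $2/3$. We also show that geodesics meet interfaces only finitely many times.
\end{abstract}

\tableofcontents

\section{Introduction}

The directed landscape $\cL$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV22} is the conjectured common limit of the planar last passage models in the Kardar--Parisi--Zhang class. It is a random continuous function on $\RR^4_\uparrow=\{(x,s;y,t):s<t\}$ with
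\[
\cL(x,s;y,t)=\max_{z\in\RR}\{\cL(x,s;z,r)+\cL(z,r;y,t)\},\qquad s<r<t.
\]
A \emph{path} is a continuous real function on a time interval, which we identify with its graph. A path $\psi$ on $[s,t]$ has length
\[
\ell(\psi)=\inf_{s=r_0<\dots<r_k=t}\ \sum_{i=1}^k\cL(\psi(r_{i-1}),r_{i-1};\psi(r_i),r_i).
\]
The largest length of a path from $p$ to $q$ is $\cL(p;q)$, and the paths attaining it are the \emph{geodesics}.

Lengths are signed, and along a geodesic they have infinite variation. A set of times of measure zero could therefore carry a part of the length. This is the background to the following problem, which is recorded in \cite[Question 1]{Bha24} and attributed there to Vir\'ag.

\begin{question}\label{q:line}
Can the landscape be rebuilt from the lengths of the paths that stay off the vertical line $\{x=0\}$?
\end{question}

Bhatia \cite{Bha24} gave the problem a precise form. For a path $\xi$, put
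\begin{equation}\label{eq:glue}
\cL^\g_\xi(p;q)=\sup\{\ell(\psi):\psi\text{ is a path from $p$ to $q$ meeting $\xi$ finitely many times}\}.
\end{equation}
Cutting $\psi$ where it meets $\xi$ shows that $\cL^\g_\xi$ is the metric gluing of the two landscapes obtained by confining paths to one side of $\xi$. The path $\xi$ is \emph{metrically removable} if this gluing returns $\cL$. The main theorem of \cite{Bha24} states that the interface $\Upsilon_{(0,0)}$, a branch of the dual of the tree of semi-infinite geodesics, is removable. It is also shown there that the geodesic from $(0,0)$ to $(0,1)$ is not. As explained in that paper, the method does not reach the vertical line. Our first result covers the line and much rougher curves.

\begin{theorem}\label{thm:holder}
Let $\xi$ be a deterministic path on an open interval which is locally H\"older of order $2/3$. Almost surely, $\cL^\g_\xi(p;q)=\cL(p;q)$ simultaneously for all $(p;q)\in\RR^4_\uparrow$ with time coordinates in that interval. In particular, the vertical line is metrically removable.
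\end{theorem}

The hypothesis cannot be weakened to H\"older continuity of all smaller orders.

\begin{theorem}\label{thm:counter}
The path
\[
\xi(t)=\sum_{n\ge1}2^{-2n^2+5n}\cos\big(2\pi\,2^{3n^2}t\big)
\]
is H\"older of every order $\alpha<2/3$. Almost surely, $\cL^\g_\xi(p;q)<\cL(p;q)$ for all $(p;q)\in\RR^4_\uparrow$ such that $p$ and $q$ lie strictly on opposite sides of $\xi$.
\end{theorem}

The same threshold appears for random curves. The first part of the next result shows that the non-removability of a geodesic is caused by its dependence on $\cL$ and not by its shape.

\begin{theorem}\label{thm:random}
Let $\xi$ be independent of $\cL$.
\begin{enumerate}
\item If $\xi$ is the geodesic from $(0,0)$ to $(0,1)$ in another directed landscape, then it is metrically removable.
\item If $\xi$ is a two-sided fractional Brownian motion of Hurst index $H\in(0,1)$, then it is metrically removable if and only if $H\ge2/3$.
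\end{enumerate}
\end{theorem}

We also return to interfaces, which are defined in Section \ref{sec:interfaces}. In \cite[Theorem 3]{Bha24}, the set of times at which a geodesic meets $\Upsilon_{(0,0)}$ is shown to have dimension zero. So is the intersection of the dual tree $\mathcal I_\uparrow$ with the union $\mathcal W$ of the interiors of all geodesics. In fact no surgery on the geodesic is needed, and the supremum in \eqref{eq:glue} is attained.

\begin{theorem}\label{thm:interface}
Let $\fh$ be an initial condition at time $0$, independent of the landscape at positive times. Almost surely, for every interface $\Upsilon$ of $\fh$, every geodesic whose endpoints have positive times and lie off $\Upsilon$ meets $\Upsilon$ only finitely many times. This applies in particular to $\Upsilon_{(0,0)}$. Moreover, $\mathcal I_\uparrow\cap\mathcal W$ is almost surely countable.
\end{theorem}

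Besides \cite{Bha24}, the closest earlier work is that of Ganguly, Ginsburg and Himwich \cite{GGH26}. Extending \cite{HP24}, they prove that $\cL$ is a two-dimensional black noise. This includes the fact that the randomness in a rectangle is generated by the randomness in its two halves, and so gives a measurable reconstruction across a vertical line. Such a statement does not identify the reconstruction with \eqref{eq:glue}. For instance, it leaves open whether the gluing loses an amount comparable to the geodesic local time of \cite{GZ22}. To our knowledge, removability was not previously known for any deterministic curve. The analogous gluing problem for Liouville quantum gravity is studied in \cite{GM19,HM22}.

Several ideas used here have precedents. A line defect is a marginal perturbation for directed polymers in the physics literature, see \cite{HN95}. Near-geodesics at many scales drive the solution of the slow bond problem by Basu, Sidoravicius and Sly \cite{BSS14}. Using shortcuts to contradict the optimality of a comparison between two metrics is the strategy of Gwynne and Miller \cite{GM21}. Our main probabilistic input is the description of the environment around a geodesic by Dauvergne, Sarkar and Vir\'ag \cite{DSV22}. The local time along a path in Section \ref{sec:fbm} is a variant of the nonlinear Young integral of \cite{CG16}. The monotonicity behind Theorem \ref{thm:interface} is familiar from work on difference profiles and Busemann functions \cite{GZ22,RV24}.

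\subsection{A precise formulation of metric removability}
We use the definition of \cite{Bha24}.

\begin{definition}
A possibly random path $\xi$ is metrically removable if, for each fixed $(p;q)\in\RR^4_\uparrow$ with time coordinates in the interior of the domain of $\xi$, we have $\cL^\g_\xi(p;q)=\cL(p;q)$ almost surely.
\end{definition}

Length is upper semicontinuous in the path, and meeting $\xi$ finitely often is a Borel condition. So the superlevel sets of \eqref{eq:glue} are analytic, jointly in $(\cL,\xi,p,q)$, and \eqref{eq:glue} is universally measurable. We work with completed measures throughout. Theorem \ref{thm:holder} and the positive assertions of Theorem \ref{thm:random} are special cases of the following result.

\begin{theorem}\label{thm:general}
Let $\xi$ be a random path on an open interval, independent of $\cL$. Suppose that there is $m>3$ such that, for every compact subinterval $[a,b]$, some constant $C$ and all small $h>0$,
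\begin{equation}\label{eq:hyp}
\EE\int_a^b|\xi(t+h)-\xi(t)|^m\,dt\le Ch^{2m/3}.
\end{equation}
Then almost surely $\cL^\g_\xi(p;q)=\cL(p;q)$ for all $(p;q)\in\RR^4_\uparrow$ with times in the domain of $\xi$ and $p,q\notin\xi$. If $\xi$ is also almost surely locally H\"older of some order $\beta>1/2$, then the condition $p,q\notin\xi$ can be dropped.
\end{theorem}

\paragraph{\textbf{Notational comments}} The \emph{deficit} of a path $\psi$ from $p$ to $q$ is $\dft(\psi)=\cL(p;q)-\ell(\psi)\ge0$. Its \emph{chord} is the affine function with the same endpoints. We write $|I|$ for the length of an interval. A dyadic rational is a number of the form $k2^{-n}$. Constants $C,c>0$ may change from line to line, and in pathwise arguments they may be random.

\section{A discussion of the proof strategy}

A geodesic meets the vertical line in about $h^{-1/3}$ time intervals of length $h$. Removing the intersections in one of them costs about $h^{1/3}$. Local surgery therefore has a total cost of order one at every scale, and we need a reason why this cost is not really paid.

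\subsubsection*{\textbf{Averaging over translates}} For a time interval $I$, let $\Phi(I)$ be the gluing error $\cL-\cL^\g_{\xi+x}$ between the endpoints of the geodesic on $I$, integrated over $x\in\RR$. The relevant shifts have size $|I|^{2/3}$ and each costs about $|I|^{1/3}$, so $\Phi(I)$ is at most of order $|I|$. Section \ref{sec:apriori} proves this with no logarithmic loss. Since $\Phi$ is subadditive, it has a density $\rho$ in time, and on most short intervals it is almost additive.

\subsubsection*{\textbf{Shortcuts}} Suppose that on $I$ there is an almost optimal second route, which avoids every translate of $\xi$ hit by the geodesic during a subinterval $J$. Then the contribution of $J$ to $\Phi(I)$ can be saved at almost no cost. Section \ref{sec:shortcuts} shows that such routes occur with positive frequency, whatever the local shape of $\xi$. This is compatible with almost additivity only if $\rho=0$, as we show in Section \ref{sec:completion}.

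\subsubsection*{\textbf{Rougher curves}} A path of small deficit is the sum of an almost $2/3$-H\"older function and a function of small Dirichlet energy. For the curves in our negative results, the first part is too regular to avoid repeated intersections, and the second has too little energy.

\subsubsection*{\textbf{Interfaces}} An interface is locally a level set of the difference of two height functions. This difference has bounded variation along a geodesic, so almost all of its level sets are finite there.

\section{Preliminaries}

\subsection{Some relevant properties of the directed landscape}

\begin{proposition}[{\cite[Section 10]{DOV22}}]\label{prop:basic}
The restrictions of $\cL$ to time intervals with disjoint interiors are independent. The law of $\cL$ is invariant under translations, under time reversal, and under the maps sending $\cL$ to
\[
h^{-1/3}\cL(h^{2/3}x,hs;h^{2/3}y,ht)\quad\text{and}\quad
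\cL^\theta(x,s;y,t)=\cL(x+\theta s,s;y+\theta t,t)+\theta^2(t-s)+2\theta(y-x).
\]
For each bounded time interval there is $N_0\ge1$, with all moments finite, such that for all $s<t$ in that interval and all $x,y$,
\begin{equation}\label{eq:global}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le N_0(t-s)^{1/3}\log^{4/3}\Big(2+\frac1{t-s}\Big)\log^2(2+|x|+|y|).
\end{equation}
\end{proposition}

Note that the deficit of $\psi$ for $\cL$ equals the deficit of $r\mapsto\psi(r)-\theta r$ for $\cL^\theta$.

\begin{lemma}\label{lem:N}
There is a function $N\ge2$ of the landscape on the time interval $[0,1]$, with all moments finite, with the following property. Let $R\ge2$, $D=N\log R$, $x,y\in[-R,R]$ and $0\le s<t\le1$. Then
\[
|\cL(x,s;y,t)+(x-y)^2/(t-s)|\le D^2(t-s)^{1/4},
\]
and every geodesic from $(x,s)$ to $(y,t)$ stays within $D(t-s)^{3/5}$ of its chord.
\end{lemma}

\begin{proof}
We take $N$ to be a large multiple of the least admissible $N_0$. The first claim is then immediate. Suppose that a geodesic is at distance $w$ from its chord at some time. Splitting it there changes the parabolic term in \eqref{eq:global} by at least $4w^2/(t-s)$. Hence
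\[
w\le CN_0^{1/2}(t-s)^{5/8}\log(R+w)\le CN_0^{1/2}(t-s)^{5/8}(\log R+\sqrt w).
\]
This first gives $w\le CN_0\log R$. Substituting back gives $w\le CN_0(t-s)^{5/8}\log R$.
\end{proof}

The geodesic between two fixed points is almost surely unique \cite[Theorem 12.1]{DOV22}. We also need some facts that hold for all geodesics at once.

\begin{proposition}\label{prop:geo}
The following hold almost surely.
\begin{enumerate}
\item Every $(p;q)\in\RR^4_\uparrow$ has a left-most and a right-most geodesic. If $x<x'$ and $y<y'$, then every geodesic from $(x,s)$ to $(y,t)$ lies weakly to the left of every geodesic from $(x',s)$ to $(y',t)$.
\item A sequence of geodesics whose endpoints converge in $\RR^4_\uparrow$ has a subsequence converging uniformly to a geodesic. Along this subsequence, the geodesics eventually coincide with the limit on any compact subinterval of the interior of its domain.
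\item If $\gamma$ is a geodesic on $[s,t]$ and $s<s'<t'<t$, then $\gamma|_{[s',t']}$ is part of the geodesic between two rational points with times in $(s,t)$.
\item There are $x,y$ and two geodesics from $(x,0)$ to $(y,1)$ which meet only at their endpoints.
\end{enumerate}
\end{proposition}

For (1), see \cite[Section 2]{DSV22}. Parts (2) and (3) combine \cite[Section 3]{DSV22} with \cite{Bha23}, and are given in \cite[Section 3.1]{Bha24}. Part (4) follows from \cite{BGH22}, where the set of such pairs $(x,y)$ is shown to have dimension $1/2$.

\begin{proposition}\label{prop:BM}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{CHH23})} On a compact interval, the increments of $\cL(0,0;\cdot,1)$ have a square integrable density with respect to Brownian motion of variance $2$.
\item \textup{(Denisov, Imhof; see \cite[Section 2]{DSV22})} Let $B$ be a standard Brownian motion on an interval $I$, maximal at $X$. The law of $B(X)-B(X+\cdot)$ on $I-X$ has a density with respect to the law of an independent two-sided Bessel-$3$ process restricted to $I-X$. This density is square integrable, with a norm that does not depend on $I$.
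\end{enumerate}
\end{proposition}

\subsection{Paths of small deficit}

\begin{lemma}\label{lem:split}
Almost surely, for every compact $\mathcal K\subset\RR^4_\uparrow$ there is $C$ such that every path $\psi$ with endpoints in $\mathcal K$ and $\dft(\psi)\le1$ can be written as $\psi_1+\psi_2$, where $\psi_1$ is absolutely continuous and
\[
\int(\psi_1')^2\le2\dft(\psi),\qquad |\psi_2(r)-\psi_2(r')|\le C|r-r'|^{2/3}\log\Big(2+\frac1{|r-r'|}\Big).
\]
In particular, those of these paths which have a given time interval form a compact set in the uniform norm.
\end{lemma}

\begin{proof}
If $\psi$ goes from $p$ to $q$ through a point $z$, then $\cL(p;z)+\cL(z;q)\ge\cL(p;q)-1$. So these paths are uniformly bounded, by \eqref{eq:global}.

Bisect the time interval repeatedly. For each resulting interval $J$, with halves $J'$ and $J''$, let $\cL_J$ be the passage value between the endpoints of $\psi|_J$. Put $e_J=\cL_J-\cL_{J'}-\cL_{J''}\ge0$. By telescoping, $\sum_Je_J\le\dft(\psi)$. Let $w_J$ be the difference between $\psi|_J$ and its chord at the midpoint of $J$. By \eqref{eq:global},
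\[
e_J\ge4w_J^2/|J|-C|J|^{1/3}\log^{4/3}(2+1/|J|).
\]
Thus either $2w_J^2/|J|\le e_J$ or $|w_J|\le C|J|^{2/3}\log^{2/3}(2+1/|J|)$.

The path $\psi$ is its chord plus $\sum_Jw_JT_J$, where $T_J$ is the tent function of height one on $J$. Let $\psi_1$ be the sum over intervals of the first kind. The derivatives $T_J'$ are orthogonal with $\int(T_J')^2=4/|J|$, which gives the first bound. The intervals of the $k$th generation contribute at most $Ck^{2/3}2^{-2k/3}\min(1,2^k|r-r'|)$ to an increment of $\psi_2=\psi-\psi_1$. Summing over $k$ gives the second bound. Compactness follows from the Arzel\`a--Ascoli theorem and lower semicontinuity of the deficit.
\end{proof}

\subsection{The environment around a geodesic}
Let $\gamma$ be the geodesic from $(0,0)$ to $(0,1)$. For $0<t<t+h<1$, let $X$ be the left-most maximiser of $\cL(0,0;x,t)+\cL(x,t+h;0,1)$. For $r,r'\in[0,1]$, set
\begin{equation}\label{eq:zoom}
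\begin{split}
\cL_{t,h}(x,r;y,r')&=h^{-1/3}\cL(X+h^{2/3}x,t+hr;X+h^{2/3}y,t+hr'),\\
\gamma_{t,h}(r)&=h^{-2/3}(\gamma(t+hr)-X).
\end{split}
\end{equation}
Since $X$ is independent of the landscape between times $t$ and $t+h$, the field $\cL_{t,h}$ is exactly a directed landscape on the time interval $[0,1]$. The path $\gamma_{t,h}$ is one of its geodesics.

\begin{proposition}[{\cite[Theorem 1.1 and Section 7]{DSV22}}]\label{prop:DSV}
Let $B$ be a two-sided Brownian motion and $\cR$ a two-sided Bessel-$3$ process, with $B,\cR,\cL$ independent. Let $\Gamma$ be the almost surely unique geodesic on $[0,1]$ whose endpoints maximise
\[
\mathcal H(x,y)=B(x)-\cR(x)+\cL(x,0;y,1)-B(y)-\cR(y).
\]
For each $t\in(0,1)$, the pair $(\cL_{t,h},\gamma_{t,h})$ converges in law to $(\cL,\Gamma)$ as $h\to0$, in the locally uniform topology. For distinct values of $t$, these pairs converge jointly to independent copies.
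\end{proposition}

\begin{lemma}\label{lem:support}
For every non-empty open $U\subset\RR^2$, almost surely $\PP((\Gamma(0),\Gamma(1))\in U\mid\cL)>0$.
\end{lemma}

\begin{proof}
We may assume that $U=U_0\times U_1$, where $U_0,U_1$ are disjoint bounded open intervals not containing $0$. Choose smooth functions $0\le\chi_i\le1$ supported in $U_i$ with maximum $1$, and put $\chi=\chi_0-\chi_1$. Replacing $B$ by $B+\lambda\chi$ adds $\lambda(\chi(x)-\chi(y))$ to $\mathcal H$. This term is at most $\lambda$ off $U$ and equals $2\lambda$ at some point of $U$. As $\mathcal H$ is bounded above, all maximisers lie in $U$ once $\lambda$ is large. Given $\cL$, this has positive probability for some integer $\lambda$. By the Cameron--Martin theorem, the laws of $B+\lambda\chi$ and $B$ are equivalent.
\end{proof}

\subsection{Interfaces in the directed landscape}\label{sec:interfaces}
An \emph{initial condition} is an upper semicontinuous $\fh\colon\RR\to\RR\cup\{-\infty\}$, not identically $-\infty$, with $\fh(x)\le C(1+|x|)$. A geodesic from $\fh$ to a point $z$ of positive time is a geodesic from $(x,0)$ to $z$, where $x$ maximises $\fh(x)+\cL(x,0;z)$. For $r>0$, let $\cS_r$ be the set of points with time greater than $r$ that admit two geodesics from $\fh$ which differ at time $r$.

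By an \emph{interface} of $\fh$ we mean any path $\Upsilon$ on $(0,\infty)$ such that $(\Upsilon(t),t)\in\cS_r$ whenever $0<r<t$. This includes the competition interfaces of \cite{RV21} started strictly between two points where $\fh$ is finite, whenever the left and right versions agree \cite[Section 3.2]{Bha24}. In particular, $\Upsilon_{(0,0)}$ is an interface of the Busemann function at time $0$, a Brownian motion independent of the landscape at positive times \cite[Section 3.3]{Bha24}. The tree $\mathcal I_\uparrow$ is almost surely the union of the interiors of the corresponding interfaces $\Upsilon_p$ over rational $p$ \cite{Bha23}.

\begin{proposition}[{\cite[Theorem 1.2]{SV21}}]\label{prop:SV}
Fix an initial condition $\fh$ and $r>0$. On any compact interval, the increments of $\fh_r(y)=\sup_x\{\fh(x)+\cL(x,0;y,r)\}$ have a law that is absolutely continuous with respect to Brownian motion of variance $2$.
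\end{proposition}

\section{Estimates for the averaged cost of gluing}\label{sec:apriori}

Write $\Delta_\zeta=\cL-\cL^\g_\zeta\ge0$. For a geodesic $\pi$, a path $\zeta$ and an interval $I=[r,r']$, define
\[
\Phi_{\pi,\zeta}(I)=\int_\RR\Delta_{\zeta+x}(\pi(r),r;\pi(r'),r')\,dx .
\]
This does not change if a constant is added to $\zeta$. The integrand vanishes unless $x\in(\pi-\zeta)(I)$. It is also subadditive under subdivision of $I$, because $\cL$ is additive along $\pi$ and paths can be concatenated. Hence $\Phi_{\pi,\zeta}$ is subadditive.

Until the end of the proof of Proposition \ref{prop:zero}, we assume that $\xi$ is as in Theorem \ref{thm:general}, with a domain containing $[0,1]$, and that $\gamma$ is the geodesic from $(0,0)$ to $(0,1)$. We abbreviate
\[
\Phi=\Phi_{\gamma,\xi},\qquad\phi_h(t)=h^{-1}\Phi([t,t+h]),\qquad\xi_{t,h}(r)=h^{-2/3}(\xi(t+hr)-\xi(t)).
\]
The change of coordinates \eqref{eq:zoom} scales lengths by $h^{1/3}$ and shifts by $h^{2/3}$. Thus, for $I\subset[0,1]$,
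\begin{equation}\label{eq:scale}
\Phi(t+hI)=h\,\Phi_{\gamma_{t,h},\xi_{t,h}}(I),
\end{equation}
where the right side is computed in $\cL_{t,h}$. Fix $0<a<b<1$ and $M\ge1$, and let $\Omega_M=\{\sup|\gamma|\le M\}$. This section proves the following bound.

\begin{proposition}\label{prop:apriori}
For all small $h$, we have $\EE\int_a^b\one_{\Omega_M}\phi_h(t)^{m/3}\,dt\le C$, with $C$ independent of $h$. Moreover, the laws of $\xi_{t,h}$ under $\PP\otimes\Leb|_{[a,b]}$ are tight in $C[0,1]$.
\end{proposition}

\subsection{Paths on one side of a curve}

\begin{lemma}\label{lem:side}
Let $\beta\in(1/2,3/5]$, $K\ge1$ and $0\le s<t\le1$. Let $\zeta$ be a path on $[s,t]$ with
\[
|\zeta(r)-\zeta(s)|\le K(r-s)^\beta,\qquad|\zeta(r)-\zeta(t)|\le K(t-r)^\beta .
\]
Suppose that $y\ge\zeta(s)$, $z\ge\zeta(t)$ and $|y-z|\le K(t-s)^\beta$. Then there is a path $\psi$ from $(y,s)$ to $(z,t)$ with $\psi>\zeta$ on $(s,t)$ and
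\[
\ell(\psi)\ge-C_\beta\big(K+N^2\log(2+\min(|y|,|z|))\big)^2(t-s)^{2\beta-1}.
\]
The same holds with right and left exchanged.
\end{lemma}

\begin{proof}
Put $R=2(|y|+|z|+4K)+4N^2$, $D=N\log R$ and $W=4K+D$. Since $D\le N\sqrt R\le R/2$, we have $\max(|y|,|z|)+W\le R$. Since $N\log K\le N^2+K$, we also have
\[
W\le C\big(K+N^2\log(2+\min(|y|,|z|))\big).
\]
Let $\sigma(r)$ be the chord from $(y,s)$ to $(z,t)$ plus $W\min(r-s,t-r)^\beta$. Consider the mesh of times $s+2^{-k}(t-s)$ and $t-2^{-k}(t-s)$, $k\ge1$. Form $\psi$ by joining consecutive mesh points of $\sigma$ by geodesics.

Consider a mesh interval $[s+u,s+2u]$ in the first half, the second half being symmetric. At both of its ends, $\sigma\ge y+(W-2K)u^\beta$. By Lemma \ref{lem:N}, on this interval
\[
\psi\ge y+(W-2K-D)u^\beta=y+2Ku^\beta>\zeta .
\]
The increment of $\sigma$ over the interval is at most $2Wu^\beta$ in absolute value. So this piece has length at least $-5W^2u^{2\beta-1}$. Lemma \ref{lem:N} also shows that $\psi$ is continuous at $s$ and $t$.

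Given a partition of $[s,t]$, add all mesh times in $[s+u,t-u]$, where $s+u$ is a mesh time very close to $s$. This does not increase the sum in the definition of length. The new sum consists of the lengths of the geodesic pieces in $[s+u,t-u]$ and two end terms of size $O(W^2u^{2\beta-1})$. Summing the geometric series gives the claim.
\end{proof}

For $\zeta\in C[0,1]$, let
\[
K(\zeta)=\max_{r\in\{0,1/2,1\}}\ \sup_{r'\ne r}\frac{|\zeta(r')-\zeta(r)|}{|r'-r|^{3/5}} .
\]

\begin{lemma}\label{lem:cubic}
For every geodesic $\pi$ on $[0,1]$ and every $\zeta$, we have $\Phi_{\pi,\zeta}([0,1])\le CQ^3$, where $C$ is an absolute constant and
\[
Q=K(\zeta)+|\pi(1)-\pi(0)|+N^2\log(2+|\pi(0)|+|\pi(1)|).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:N}, the range of $\pi-\zeta$ is an interval of length at most $CQ$, and $\ell(\pi)\le Q^2$. For $x$ in this interval, $\zeta(1/2)+x$ is within $CQ$ of both $\pi(0)$ and $\pi(1)$. Apply Lemma \ref{lem:side} to $\zeta+x$ on $[0,1/2]$ and on $[1/2,1]$, with $K=CQ$ and $\beta=3/5$, choosing the sides on which $\pi(0)$ and $\pi(1)$ lie. We obtain a path through $(\zeta(1/2)+x,1/2)$, with the same endpoints as $\pi$, which meets $\zeta+x$ at most three times and has length at least $-CQ^2$. So the integrand is at most $CQ^2$ on an interval of length $CQ$, and it vanishes elsewhere.
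\end{proof}

\subsection{The proof of Proposition \ref{prop:apriori}}
A union bound over the possible positions of $\gamma$ would lose a power of $\log(1/h)$. To avoid this we recentre, as in \cite{DSV22}, at a point that is independent of the time slab. Put $f(x)=\cL(0,0;x,t)$ and $g(x)=\cL(x,t+h;0,1)$. Let $X'$ be the left-most maximiser of $f+g$ on $[-M,M]$. Define $\cL'$ and $\pi$ by \eqref{eq:zoom} with $X'$ in place of $X$. Then $\cL'$ is a directed landscape independent of $(f,g)$, and \eqref{eq:scale} holds for $(\cL',\pi)$ as well.

\begin{lemma}\label{lem:location}
Every moment of $\one_{\Omega_M}\big(|\pi(1)-\pi(0)|+\log(2+|\pi(0)|+|\pi(1)|)\big)$ is bounded uniformly over $t\in[a,b]$ and $h\le(1-b)/2$.
\end{lemma}

\begin{proof}
On the interval $V=h^{-2/3}([-M,M]-X')$, define
\begin{align*}
S(x)&=\tfrac12h^{-1/3}\big[(f+g)(X')-(f+g)(X'+h^{2/3}x)\big]\ge0,\\
T(x)&=\tfrac12h^{-1/3}\big[(f-g)(X'+h^{2/3}x)-(f-g)(X')\big].
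\end{align*}
Let $N_1\ge1$ be minimal such that, for all $x,y\in V$,
\[
T(x)-T(y)+\cL'(x,0;y,1)-\cL'(0,0;0,1)\le-\tfrac12(x-y)^2+N_1\log^2(2+|x|+|y|).
\]
Let $Y=\sup\{|x|:x\in V,\ S(x)\le|x|^{1/4}\}$.

On $\Omega_M$, both $\pi(0)$ and $\pi(1)$ lie in $V$. Comparing $\gamma$ with the best path through $(X',t)$ and $(X',t+h)$ gives
\[
S(\pi(0))+S(\pi(1))+\tfrac12(\pi(1)-\pi(0))^2\le N_1\log^2(2+|\pi(0)|+|\pi(1)|).
\]
It follows that $\max(|\pi(0)|,|\pi(1)|)\le Y+CN_1^5$. So it suffices to show, uniformly in $t$ and $h$, that $N_1$ has all moments and that $\PP(Y>y)\le Cy^{-c}$.

Both variables are functions of $\cL'$ and of the increments of $f,g$ on $[-M,M]$. By Proposition \ref{prop:BM}(1) and scaling, these increments have a density of uniformly bounded $L^2$ norm with respect to two independent Brownian motions of variance $2$. By the Cauchy--Schwarz inequality, we may therefore assume that $f,g$ are such Brownian motions. Then $(f+g)/2$ and $(f-g)/2$ are independent standard Brownian motions.

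In particular, $T$ is the restriction to $V$ of a two-sided Brownian motion. Its oscillation on $[n,n+1]$ is at most $N_2\log(2+|n|)$ for every integer $n$, where $N_2\ge1$ has all moments. Consequently
\[
|T(x)-T(y)|\le\tfrac12(x-y)^2+CN_2^2\log^2(2+|x|+|y|).
\]
Together with \eqref{eq:global}, this bounds the moments of $N_1$.

By Proposition \ref{prop:BM}(2) and another application of Cauchy--Schwarz, we may replace $S$ by the Bessel process $\cR$ when estimating $Y$. We have $\PP(\inf_{x\ge r}\cR(x)\le w)\le w\,\EE[1/\cR(r)]\le Cw/\sqrt r$. Summing over $r=2^ky$, $k\ge0$, with $w=(2r)^{1/4}$ gives the bound $Cy^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
By \eqref{eq:hyp}, for small $h$ and $r,r'\in[0,1]$,
\[
\EE\int_a^b|\xi_{t,h}(r)-\xi_{t,h}(r')|^m\,dt\le C|r-r'|^{2m/3}.
\]
Since $2m/3>1$, Kolmogorov's chaining argument gives tightness. It also shows that the oscillation of $\xi_{t,h}$ on an interval $J\subset[0,1]$ has $m$th moment at most $C|J|^{2m/3}$ under $\PP\otimes\Leb|_{[a,b]}$. Using the intervals of radius $2^{-k}$ around $0$, $1/2$ and $1$, we get
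\[
\EE\int_a^bK(\xi_{t,h})^m\,dt\le C\sum_{k\ge0}2^{-km(2/3-3/5)}<\infty .
\]
By \eqref{eq:scale} and Lemma \ref{lem:cubic}, $\phi_h(t)^{m/3}\le CQ^m$, where $Q$ is computed from $(\cL',\pi,\xi_{t,h})$. The remaining terms of $Q$ have bounded moments on $\Omega_M$, by Lemmas \ref{lem:N} and \ref{lem:location}.
\end{proof}

\section{Constructing shortcuts}\label{sec:shortcuts}

Let $\pi$ be a geodesic and $\zeta$ a path, both on $[0,1]$. Let $J\subset(0,1)$ be a closed interval and $\delta>0$. A \emph{$(\delta,J)$-shortcut} for $(\pi,\zeta)$ is a path $\psi$ with the same endpoints as $\pi$ such that
\[
(\psi-\zeta)([0,1])\cap(\pi-\zeta)(J)=\emptyset,\qquad\dft(\psi)\cdot\Leb\big((\pi-\zeta)(J)\big)\le\delta|J|.
\]

\begin{lemma}\label{lem:saving}
Let $I_1,I_2$ be the closures of the two components of $[0,1]\setminus J$. If $(\pi,\zeta)$ has a $(\delta,J)$-shortcut, then
\[
\Phi_{\pi,\zeta}([0,1])\le\Phi_{\pi,\zeta}(I_1)+\Phi_{\pi,\zeta}(I_2)+\delta|J|.
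\]
\end{lemma}

\begin{proof}
If $x\in(\pi-\zeta)(J)$, then $\psi$ does not meet $\zeta+x$, so the integrand for $[0,1]$ is at most $\dft(\psi)$. For all other $x$, the integrand for $J$ vanishes and we use subadditivity.
\end{proof}

\begin{proposition}\label{prop:shortcut}
Fix $\delta>0$ and $\zeta_0\in C[0,1]$. There exist a closed interval $J\subset(0,1)$ with dyadic rational endpoints, an open neighbourhood $O$ of $\zeta_0$, a non-empty open box $U\subset\RR^2$, and a Borel set $A$ of landscapes on $[0,1]$ with $\PP(\cL\in A)>0$, such that the following holds. If $\cL\in A$, $\zeta\in O$ and $\pi$ is a geodesic with $(\pi(0),\pi(1))\in U$, then $(\pi,\zeta)$ has a $(\delta,J)$-shortcut.
\end{proposition}

\begin{proof}
Consider the countably many choices of $J$, a rational box $U$, rational numbers $c$ and $\eta,R>0$, and a sign $\varsigma\in\{-1,1\}$. Call a landscape \emph{good} for such a choice if the following two conditions hold for all $(x',y')\in U$.
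\begin{enumerate}
\item[(a)] Every geodesic $\pi$ from $(x',0)$ to $(y',1)$ satisfies $|\pi-\zeta_0|\le R$ on $[0,1]$ and $\varsigma(\pi-\zeta_0)\ge c+3\eta$ on $J$.
\item[(b)] Some path $\psi$ between these points satisfies $\varsigma(\psi-\zeta_0)\le c$ on $[0,1]$ and
\[
\dft(\psi)\le\min\big(1,\delta|J|/(2R+2\eta)\big).
\]
\end{enumerate}
Then $\psi$ is a $(\delta,J)$-shortcut for $(\pi,\zeta)$ whenever $\|\zeta-\zeta_0\|_\infty<\eta$. Goodness is a measurable event: (a) is coanalytic, and by the compactness in Lemma \ref{lem:split}, the analytic condition (b) need only be checked at rational $(x',y')$. So it suffices to show that $\cL$ is good for some choice with positive probability.

\emph{Step 1: a sufficient condition.} Let $\pi_-\le\pi_+$ be the left-most and right-most geodesics between some points $(x,0)$ and $(y,1)$, and put $u_\pm=\pi_\pm-\zeta_0$. We claim that the landscape is good for some choice if
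\begin{equation}\label{eq:range}
\max u_+>\max u_-\qquad\text{or}\qquad\min u_-<\min u_+ .
\end{equation}
We treat the first case with $\varsigma=1$; the second is its mirror image. Choose $c,\eta,R$ with
\[
\max u_-<c<c+3\eta<\max u_+,\qquad R>\max|u_+|.
\]
As $u_+=u_-$ at times $0$ and $1$, there is $\tau\in(0,1/2)$ with $u_+<c$ on $[0,\tau]\cup[1-\tau,1]$. Choose $J$ so that $u_+>c+3\eta$ on $J$.

Let $(x',y')\to(x,y)$ with $x'>x$ and $y'>y$. By Proposition \ref{prop:geo}(1) and (2), the geodesics from $(x',0)$ to $(y',1)$ converge uniformly to $\pi_+$. Hence (a) eventually holds.

Let $\psi$ follow a geodesic from $(x',0)$ to $(\pi_-(\tau),\tau)$, then $\pi_-$ until time $1-\tau$, and then a geodesic to $(y',1)$. Continuity of $\cL$ gives $\dft(\psi)\to0$. Each subsequential limit of $\psi$ is a geodesic from $(x,0)$ to $(y,1)$. It therefore lies weakly left of $\pi_+$, and it equals $\pi_-$ on $[\tau,1-\tau]$. So it lies strictly left of $\zeta_0+c$, and (b) eventually holds too. Any rational box in this quadrant that is close enough to $(x,y)$ serves as $U$.

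\emph{Step 2: a shear produces \eqref{eq:range}.} By Proposition \ref{prop:geo}(4), almost surely there are extreme geodesics $\pi_\pm$ as above with $\pi_-<\pi_+$ on $(0,1)$. For $\cL^\theta$, the corresponding functions are $u_\pm(r)=\pi_\pm(r)-\theta r-\zeta_0(r)$. Choose $\theta$ so that they take the same value $u_0$ at times $0$ and $1$.

If $\max u_+>u_0$, then $\max u_+>\max u_-$, because $u_-<u_+$ on $(0,1)$ and $u_-=u_0$ at both ends. Otherwise $u_-(1/2)<u_+(1/2)\le u_0$, and the same reasoning gives $\min u_-<\min u_+$. Thus \eqref{eq:range} holds, and it persists for nearby rational $\theta$. So almost surely one of the countably many landscapes $\cL^\theta$, $\theta\in\mathbb Q$, is good for some choice. Each of them has the law of $\cL$, which completes the proof.
\end{proof}

We next show that shortcuts occur along $\gamma$ with positive frequency. With the data of Proposition \ref{prop:shortcut}, choose a continuous $\chi\colon\RR^2\to[0,1]$ that is positive exactly on $U$, and put
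\[
Y_{t,h}=\one_A(\cL_{t,h})\,\chi(\gamma_{t,h}(0),\gamma_{t,h}(1)),\qquad\kappa=\EE\big[\one_A(\cL)\,\chi(\Gamma(0),\Gamma(1))\big].
\]
By Lemma \ref{lem:support}, $\kappa>0$.

\begin{lemma}\label{lem:mix}
For every $Z\in L^1(\PP\otimes\Leb|_{[a,b]})$,
\[
\lim_{h\to0}\ \EE\int_a^bZ(t)\,\one_O(\xi_{t,h})\,(Y_{t,h}-\kappa)\,dt=0 .
\]
\end{lemma}

\begin{proof}
The law of $\cL_{t,h}$ does not depend on $t$ or $h$. So $\one_A(\cL_{t,h})$ can be approximated in $L^1$ by bounded continuous functions of $\cL_{t,h}$, uniformly in $t$ and $h$. Proposition \ref{prop:DSV} then gives $\EE[(Y_{t,h}-\kappa)(Y_{t',h}-\kappa)]\to0$ for $t\ne t'$. Since $\xi$ is independent of $\cL$, for every interval $I\subset[a,b]$,
\[
\EE\Big(\int_I\one_O(\xi_{t,h})(Y_{t,h}-\kappa)\,dt\Big)^2\le\int_I\int_I\big|\EE[(Y_{t,h}-\kappa)(Y_{t',h}-\kappa)]\big|\,dt\,dt'\longrightarrow0 .
\]
This proves the lemma when $Z$ is a bounded random variable times $\one_I(t)$. Such functions span a dense subspace of $L^1$.
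\end{proof}

\section{Completion of the proofs of the main results}\label{sec:completion}

\subsection{Removable curves}

\begin{proposition}\label{prop:zero}
For every dyadic rational $h\in(0,1)$, almost surely $\Phi([t,t+h])=0$ for almost every $t\in(0,1-h)$.
\end{proposition}

\begin{proof}
Fix $a,b,M$, and let $\mu$ be the restriction of $\PP\otimes\Leb$ to $\Omega_M\times[a,b]$. Since $m/3>1$, Proposition \ref{prop:apriori} gives a subsequence $h_n$ of the powers of $1/2$ along which $\phi_{h_n}$ converges weakly in $L^{m/3}(\mu)$ to some $\rho\ge0$. Extend $\rho$ by zero.

We first show that, for each dyadic rational $h>0$,
\begin{equation}\label{eq:dom}
\Phi([t,t+h])\le\int_t^{t+h}\rho(r)\,dr\qquad\text{for $\mu$-almost every $(\omega,t)$ with }t\le b-h.
\end{equation}
For large $n$, subadditivity gives
\[
\Phi([t,t+h])\le h_n\sum_{0\le k<h/h_n}\phi_{h_n}(t+kh_n).
\]
Multiply by $Z(\omega)v(t)$, where $Z\ge0$ is bounded and $v\ge0$ is continuous with support in $(a,b-h)$, and integrate against $\mu$. The right side becomes $\int Z\phi_{h_n}v_n\,d\mu$, where $v_n(t)=h_n\sum_kv(t-kh_n)$ converges uniformly to $\int_0^hv(t-r)\,dr$. Letting $n\to\infty$ proves \eqref{eq:dom}. As $a,b,M$ are arbitrary, it remains to show that $\rho=0$.

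From now on $h$ runs through the sequence $h_n$. For $J\subset[0,1]$, let $\rho^J_h(t)$ be the average of $\rho$ over $t+hJ$. Then $\rho_h^J\to\rho$ in $L^1(\mu)$. Put
\[
E_h(t)=\big(\rho^{[0,1]}_h(t)-\phi_h(t)\big)\one_{\{t\le b-h\}}.
\]
By \eqref{eq:dom}, $E_h\ge0$ almost everywhere. By weak convergence and the bound in $L^{m/3}(\mu)$,
\begin{equation}\label{eq:tight}
\int E_h\,d\mu\longrightarrow0 .
\end{equation}

Fix $\delta>0$ and $\zeta_0\in C[0,1]$, and take $J,O,Y_{t,h},\kappa$ as in Section \ref{sec:shortcuts}. If $Y_{t,h}>0$ and $\xi_{t,h}\in O$, then $(\gamma_{t,h},\xi_{t,h})$ has a $(\delta,J)$-shortcut. In that case Lemma \ref{lem:saving} and \eqref{eq:scale} give
\[
\Phi([t,t+h])\le\Phi(t+hI_1)+\Phi(t+hI_2)+\delta h|J|.
\]
The intervals $hI_1$ and $hI_2$ have dyadic rational lengths, so \eqref{eq:dom} applies to both terms for almost every $t\le b-h$. We conclude that, almost everywhere on $\{t\le b-h\}$,
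\[
E_h(t)\ge|J|\,\big(\rho^J_h(t)-\delta\big)_+\,\one_O(\xi_{t,h})\,Y_{t,h}.
\]
By \eqref{eq:tight}, it follows that $\int(\rho-\delta)_+\one_O(\xi_{t,h})Y_{t,h}\,d\mu\to0$. Lemma \ref{lem:mix} lets us replace $Y_{t,h}$ by $\kappa>0$, so
\[
\int(\rho-\delta)_+\one_O(\xi_{t,h})\,d\mu\longrightarrow0 .
\]
Any compact subset of $C[0,1]$ is covered by finitely many of the sets $O$. Hence the last display also holds with $O$ replaced by any compact set. Tightness of $\xi_{t,h}$ and integrability of $\rho$ now give $\int(\rho-\delta)_+\,d\mu=0$. Since $\delta$ is arbitrary, $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The symmetries in Proposition \ref{prop:basic} carry any fixed pair of endpoints to $(0,0)$ and $(0,1)$. They change $\xi$ by an affine change of time, a scaling and the addition of an affine function, all of which preserve \eqref{eq:hyp}. So Proposition \ref{prop:zero} applies to the geodesic $\gamma'$ between any two rational points with times in the domain of $\xi$. By Fubini's theorem there is a deterministic $x$ such that almost surely, for all such $\gamma'$ and all dyadic rational $h>0$,
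\begin{equation}\label{eq:ae}
\Delta_{\xi+x}(\gamma'(r),r;\gamma'(r+h),r+h)=0\quad\text{for almost every admissible }r.
\end{equation}
By translation invariance and independence, it suffices to prove the theorem for $\xi+x$. We rename this path $\xi$.

Let $p,q\notin\xi$ have times $s<t$, and take a geodesic from $p$ to $q$. For some small $\varepsilon>0$, it avoids $\xi$ on $[s,s+2\varepsilon]$ and on $[t-2\varepsilon,t]$. By Proposition \ref{prop:geo}(3), it agrees with some $\gamma'$ as above on $[s+\varepsilon,t-\varepsilon]$. Choose $h$ and $r$ for which \eqref{eq:ae} holds, with $r\in(s+\varepsilon,s+2\varepsilon)$ and $r+h\in(t-2\varepsilon,t-\varepsilon)$. The gluing error then vanishes on each of $[s,r]$, $[r,r+h]$ and $[r+h,t]$. By subadditivity, $\Delta_\xi(p;q)=0$.

Finally, suppose that $\xi$ is locally $\beta$-H\"older, where we may take $\beta\in(1/2,3/5]$. If $p=(\xi(s),s)$, let $p_\varepsilon=(\xi(s+\varepsilon)+\varepsilon^\beta,s+\varepsilon)$. Lemma \ref{lem:side}, applied in a unit time interval with rational endpoints containing $s$ in its interior, gives $\cL^\g_\xi(p;p_\varepsilon)\ge-C\varepsilon^{2\beta-1}$. If $p\notin\xi$, put $p_\varepsilon=p$. Define $q_\varepsilon$ symmetrically. Both new points lie off $\xi$, so
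\[
\cL^\g_\xi(p;q)\ge\cL(p_\varepsilon;q_\varepsilon)-C\varepsilon^{2\beta-1}\longrightarrow\cL(p;q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder} and of removability in Theorem \ref{thm:random}]
Each of the curves in question satisfies $\EE|\xi(t+h)-\xi(t)|^m\le C_mh^{2m/3}$ for every $m$, locally uniformly in $t$. This is clear for a $2/3$-H\"older path and for fractional Brownian motion with $H\ge2/3$. For the geodesic it follows from \cite[Theorem 1.2]{DSV22}, which gives a uniform exponential moment for $|\xi(t+h)-\xi(t)|^3/h^2$. By Kolmogorov's criterion, each curve is also locally H\"older of order $3/5$. Theorem \ref{thm:general} therefore applies.
\end{proof}

\subsection{A non-removable curve}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put
\[
\varepsilon_n=2^{-3n^2},\qquad a_n=2^{-2n^2+5n},\qquad v_n=a_n/\varepsilon_n=2^{n^2+5n},\qquad\tau_n=\frac{a_{n+1}}{40v_n}<\varepsilon_n .
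\]
The H\"older property holds because $\sum_na_n\varepsilon_n^{-\alpha}<\infty$ for $\alpha<2/3$. The $n$th partial sum $\xi_n$ is $10v_n$-Lipschitz.

Let $p,q$ lie strictly on opposite sides of $\xi$. Let $\psi=\psi_1+\psi_2$ be a path from $p$ to $q$ with $\dft(\psi)\le1$, decomposed as in Lemma \ref{lem:split}. Suppose that $\psi$ meets $\xi$ finitely many times. We bound $\dft(\psi)$ from below, uniformly in $\psi$.

A \emph{window of level $n$} is a subinterval $[r,r+\tau_n]$ of the domain of $\psi$ with $\psi(r)=\xi_n(r)$. Call it \emph{calm} if $|\psi-\psi(r)|\le a_{n+1}/4$ on it. On a calm window, $|\psi-\xi_n|\le a_{n+1}/2$. Hence $\psi-\xi_{n+1}$ has a zero in each closed subinterval of length $\varepsilon_{n+1}$. Splitting the window into blocks of length $2\varepsilon_{n+1}$, we find inside it
\[
b_n=\Big\lfloor\frac{\tau_n}{2\varepsilon_{n+1}}\Big\rfloor\ge\max\Big(2,\frac{v_{n+1}}{160v_n}\Big)
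\]
disjoint windows of level $n+1$. We call these its children.

Choose $n_0$ large, independently of $\psi$, so that two things hold. First, a window of level $n_0$ exists. This is possible because the paths $\psi$ are equicontinuous and their endpoints lie strictly on opposite sides of $\xi$. Second, for $n\ge n_0$, the oscillation of $\psi_2$ on an interval of length $\varepsilon_n$ is at most $a_{n+1}/8=2^{-2n^2+n}$. This is possible because that oscillation is at most $Cn^22^{-2n^2}$.

Starting from one window of level $n_0$, we obtain a tree whose leaves are disjoint windows that are not calm. Each infinite ray shrinks to a time at which $\psi=\xi$, and different rays give different times. So there are finitely many infinite rays. Descend from the root by choosing children uniformly at random. Each infinite ray has probability zero, so the descent almost surely ends at a leaf. A given leaf $I$ of level $n$ is reached with probability
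\[
P_I\le160^{n}v_{n_0}/v_n .
\]
On this leaf $\psi_1$ oscillates by at least $a_{n+1}/8$. Since $a_{n+1}v_n^2=2^{11n+3}$, we get
\[
\int_I(\psi_1')^2\ge\frac{a_{n+1}^2}{64\tau_n}\ge\frac{a_{n+1}v_n}2\ge\frac{160^n}{v_n}\ge\frac{P_I}{v_{n_0}} .
\]
Summing over the leaves gives $2\dft(\psi)\ge1/v_{n_0}$. Thus $\Delta_\xi(p;q)\ge1/(2v_{n_0})>0$.
\end{proof}

\subsection{Fractional Brownian motion with $H<2/3$}\label{sec:fbm}
We use the standard regularity of fractional Brownian local time, which comes from local nondeterminism and Kolmogorov's criterion; see \cite{Ber73,GH80,Xia97}. For $I\subset[0,1]$, let $\Lambda(x,I)$ be the continuous occupation density of $\xi|_I$. There is $\nu\in(0,1)$ such that almost surely, for every $\eta>0$, there is $C$ with
\begin{equation}\label{eq:lt}
|\xi(I)|\le C|I|^{H-\eta},\qquad|\Lambda(x,I)-\Lambda(y,I)|\le C|x-y|^\nu|I|^{1-H-H\nu-\eta}
\end{equation}
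for all $x,y$ and all intervals $I\subset[0,1]$. As $\Lambda(\cdot,I)$ vanishes off $\xi(I)$, it follows that $\Lambda(x,I)\le C|I|^{1-H-2\eta}$.

\begin{proof}[Proof of non-removability in Theorem \ref{thm:random}]
Fix $\theta>0$ with $H+\theta<2/3$, and take $\eta$ small enough in terms of $H,\theta,\nu$. Work with fixed realisations of $\xi$ and $\cL$. Let $\cP$ consist of all paths $\psi+x$, where $x\in\RR$ and $\psi$ is a path from $(0,0)$ to $(0,1)$ with deficit at most $1$. For $\psi\in\cP$, define
\[
\lambda_n(\psi)=\sum_I\Lambda(\psi(l_I),I),\qquad d_n(\psi)=\sum_I\big|\Lambda(\psi(c_I),I'')-\Lambda(\psi(l_I),I'')\big|.
\]
The sums run over the dyadic intervals $I\subset[0,1]$ of length $h=2^{-n}$, with left endpoint $l_I$, midpoint $c_I$ and right half $I''$. Then $|\lambda_{n+1}-\lambda_n|\le d_n$. Put $M_n=\sup_{\cP}\lambda_n<\infty$.

Call $I$ \emph{fast} if $|\psi(c_I)-\psi(l_I)|>C_1h^{H+\theta}$. If $C_1$ is large, Lemma \ref{lem:split} shows that $\int_I(\psi_1')^2\ge h^{2H+2\theta-1}$ on each fast interval. So there are at most $2h^{1-2H-2\theta}$ of them, and they contribute at most $Ch^{2-3H-2\theta-2\eta}$ to $d_n$.

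By \eqref{eq:lt}, any other interval contributes at most $Ch^{1-H+\theta\nu-\eta}$. Its contribution is zero unless $\xi(I)$ lies within $w=Ch^{H-\eta}$ of $\psi(l_I)$. In that case $\int_{-w}^w\Lambda(\psi(l_I)+x,I)\,dx=h$. Since $\cP$ is closed under adding constants, the number of such intervals is at most $2wM_n/h$. They therefore contribute at most $Ch^{\theta\nu-2\eta}M_n$.

Both exponents are positive, so $\sup_\cP d_n\le C2^{-cn}(1+M_n)$. It follows that $M_n$ is bounded and that $\sup_\cP d_n\le C2^{-cn}$. Hence $\lambda_n$ converges uniformly on $\cP$ to a function $\lambda$, which is continuous in the uniform norm.

Suppose that $\psi\in\cP$ meets $\xi$ at only $k$ times. At most $2k$ dyadic intervals of length $2^{-n}$ contain such a time. The other intervals contribute nothing to $\lambda_{n'}(\psi)$ once $n'$ is large. So
\[
\lambda(\psi)\le Ck2^{-n(1-H-2\eta)}+\sum_{j\ge n}d_j(\psi)
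\]
for every $n$, and thus $\lambda(\psi)=0$.

On the other hand, let $\gamma$ be the unique geodesic from $(0,0)$ to $(0,1)$. The functions $x\mapsto\lambda_n(\gamma+x)$ have integral $1$ and a common compact support. Therefore $\lambda(\gamma+x)>0$ on a set of $x$ of positive measure. For such $x$ we must have $\Delta_{\xi-x}(0,0;0,1)>0$. Otherwise there would be paths $\psi_j$ from $(0,0)$ to $(0,1)$ with deficits tending to zero and $\lambda(\psi_j+x)=0$. They would converge to $\gamma$ by Lemma \ref{lem:split}, contradicting the continuity of $\lambda$.

By Fubini's theorem and translation invariance, there is a deterministic $x$ for which $\Delta_\xi(x,0;x,1)>0$ with positive probability.
\end{proof}

\subsection{Intersections of geodesics and interfaces}

\begin{proof}[Proof of Theorem \ref{thm:interface}]
Condition on $\fh$. Fix a rational $r>0$, and let $\gamma$ be the geodesic between two rational points with times $s,t$, where $r<s<t$. We show that $\gamma\cap\cS_r$ is almost surely finite. By Proposition \ref{prop:geo}(3), it then follows that the intersections of any geodesic with any interface are locally finite in the interior of their common time domain. This gives the first assertion. The countability of $\mathcal I_\uparrow\cap\mathcal W$ follows by applying it to the interfaces $\Upsilon_p$, $p\in\mathbb Q^2$, and the geodesics between rational points.

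Fix rationals $c_1<c_2<c_3<c_4$. For a continuous $f$ on $[c_1,c_4]$ and $v\in[s,t]$, put
\[
G^-(v)=\max_{x\in[c_1,c_2]}\{f(x)+\cL(x,r;\gamma(v),v)\},\qquad G^+(v)=\max_{x\in[c_3,c_4]}\{f(x)+\cL(x,r;\gamma(v),v)\},
\]
and $d_f=G^+-G^-$. For $v<v'$, the quantities
\[
A^\pm(v,v')=G^\pm(v')-G^\pm(v)-\cL(\gamma(v),v;\gamma(v'),v')
\]
are non-negative by the reverse triangle inequality. They are additive over partitions, since $\gamma$ is a geodesic. Their difference is $d_f(v')-d_f(v)$. So the continuous function $d_f$ has total variation at most $A^+(s,t)+A^-(s,t)<\infty$. By Banach's indicatrix theorem, $d_f+\lambda$ has finitely many zeros for almost every $\lambda\in\RR$.

Let $\chi$ be smooth, equal to $0$ on $[c_1,c_2]$ and to $1$ on $[c_3,c_4]$. Then $d_{f+\lambda\chi}=d_f+\lambda$. Take $f$ to be a Brownian motion of variance $2$ independent of $\cL$. By Fubini's theorem and the Cameron--Martin theorem, $d_f$ almost surely has finitely many zeros. Now $d_f$ depends only on the increments of $f$ and on the landscape after time $r$, and the latter is independent of $\fh_r$. By Proposition \ref{prop:SV}, $d_{\fh_r}$ almost surely has finitely many zeros as well. We may assume this for all choices of the $c_i$.

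Suppose that $\gamma\cap\cS_r$ contains infinitely many distinct points $z_n$. Each admits two geodesics from $\fh$ whose positions at time $r$ are $x_n<x_n'$. Their starting points are bounded, by \eqref{eq:global} and the growth condition on $\fh$. By Proposition \ref{prop:geo}(2), we may pass to a subsequence along which $x_n=x$ and $x_n'=x'$ are constant. Both $x$ and $x'$ maximise $\fh_r(\cdot)+\cL(\cdot,r;z_n)$. For rationals $c_1<x<c_2<c_3<x'<c_4$, the function $d_{\fh_r}$ then vanishes at the time of every $z_n$ in the subsequence. This is a contradiction.
\end{proof}

\section{An open question}

Theorems \ref{thm:holder} and \ref{thm:counter} settle the problem on the H\"older scale, but the null set in Theorem \ref{thm:holder} depends on the curve. Because our proof averages over translates, it does not rule out exceptional ones.

\begin{question}
Is it almost surely true that $\cL^\g_\xi=\cL$ for all vertical lines $\xi$ simultaneously?
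\end{question}

\end{document}
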